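\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\bs}{\overline{\sigma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Macroscopic equilibration of every orbit\\ of the periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

We prove that every solution of the periodic Toda lattice with $N$ particles and bounded energy per particle is macroscopically uniform at most times in any time interval of length much larger than $N$. Uniformity holds for the positions, the momenta and the local density of states of the Lax operator. The initial data are arbitrary: no randomness, smallness, low density or limiting profile is assumed. The time scale $N$ is optimal. Equilibration from every initial state on this scale was known for free fermions. The present result gives it for a classical system of interacting particles.

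\section{Introduction}

Two phenomena govern the long time behavior of an isolated system of many particles.

\begin{itemize}
\item {\em Equilibration.} The macroscopic profiles of the conserved quantities become flat. In an integrable system the expected mechanism is phase mixing, as in Landau damping \cite{MV}: the state is made of elementary waves, which travel at different speeds and spread over the domain.

\item {\em Echoes and recurrence.} The dynamics is reversible, so the waves may refocus and rebuild a macroscopic profile long after it has disappeared.
\end{itemize}

Because of the second phenomenon, one can expect flat profiles only at {\em most} times. The problem is to derive this from the equations of motion, for as many initial states as possible and on the correct time scale. For the classical ideal gas it is proved for random initial data, see De Bi\`evre and Parris \cite{DBP}. It fails for some data, for instance when all velocities are equal. Tasaki \cite{Tasaki} showed that a chain of free fermions equilibrates from {\em every} initial state, and pointed out that the known classical examples all need random or restricted data. Hara and Koike \cite{HK} then obtained, again for free fermions, the optimal time scale, which is proportional to the length of the system.

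Much less is known in the presence of interactions. For the Toda lattice \cite{Toda}, the relaxation of collective variables has been studied numerically \cite{BVG,GVG}, and the motion on large scales is predicted by generalized hydrodynamics \cite{Doyon,Spohn}. The closest rigorous result is the recent work of Aggarwal and Nicoletti \cite{AN}. They derive the hydrodynamic equations on the infinite line, for independent random initial data at sufficiently low density. Their theorem describes the profile at each macroscopic time, but does not concern its relaxation.

In this paper we prove that the periodic Toda lattice equilibrates from every initial state, on the optimal time scale. To our knowledge, this is the first such result for a classical Hamiltonian system of interacting particles.

We consider
\begin{equation}\label{Toda}
\dot q_j=p_j,\qquad \dot p_j=e^{q_{j-1}-q_j}-e^{q_j-q_{j+1}},\qquad (q_{j+N},p_{j+N})=(q_j,p_j).
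\end{equation}
Here $q_j$ is the displacement of the $j$-th particle from an equally spaced configuration.\footnote{Particles at positions $q_j+j\ell$, on a ring of length $N\ell$, obey the same equations after time is rescaled by $e^{-\ell/2}$. Thus every density is covered.} Our only assumption is the energy bound
\begin{equation}\label{energy}
H=\sum_{j=1}^N\Big(\frac{p_j^2}{2}+e^{q_j-q_{j+1}}\Big)\le H_0N .
\end{equation}
Throughout the paper, $C$ denotes a constant that depends only on $H_0$.

The conserved quantities are encoded in the Lax operator \cite{Flaschka} on $\ell^2(\ZZ)$,
$$
(J\psi)_j=a_j\psi_{j+1}+a_{j-1}\psi_{j-1}+p_j\psi_j,\qquad a_j=e^{(q_j-q_{j+1})/2}.
$$
Let $\nu_j(t)$ be its spectral measure at the site $j$, so that $\int f\,d\nu_j=f(J)_{jj}$. The moments of $\nu_j$ are the local conserved densities. The first is $p_j$, and the second is twice the local energy. The density of states $\nu=N^{-1}\sum_{j=1}^N\nu_j(t)$ does not depend on time. For a signed measure $m$ of total mass zero, let $\|m\|_*$ be the supremum of $\int f\,dm$ over all $1$-Lipschitz functions $f$. We measure the distance to a uniform state by
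$$
\Delta(t)=\frac1N\max_{i,j}|q_i(t)-q_j(t)|+\frac1N\max_{i<j\le i+N}\Big\|\sum_{i<n\le j}\big(\nu_n(t)-\nu\big)\Big\|_* .
$$
Thus $\Delta$ is small when the particles are evenly spread over the ring and every arc carries its share of the conserved quantities. Our main result is the following.

\begin{theorem}\label{theo-main}
Let $(q,p)$ be any solution of \eqref{Toda} that satisfies \eqref{energy}. Let $t_0\in\RR$ and $T>0$, and assume that $L=\min(N,T/N)\ge3$. Then
$$
\frac1T\int_{t_0}^{t_0+T}\Delta(t)\,dt\le \frac{C}{(\log\log L)^{1/48}} .
$$
In particular, given $\varepsilon>0$, there is $L_0=L_0(H_0,\varepsilon)$ such that, for $N\ge L_0$, every such solution satisfies $\Delta(t)\le\varepsilon$ outside a fraction $\varepsilon$ of any time interval of length at least $L_0N$.
\end{theorem}

The slow rate comes from allowing the spectrum to cluster. The clustering is measured by the conserved quantity
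$$
\kappa(r)=(\nu\otimes\nu)\{(\lambda,y):|\lambda-y|\le r\},
$$
and Theorem \ref{theo-main} is a consequence of a more precise bound.

\begin{theorem}\label{theo-kappa}
Under the same assumptions, for every $r$ with $L^{-1/20}\le r\le 1/e$,
$$
\frac1T\int_{t_0}^{t_0+T}\Delta(t)\,dt\le C\Big(\kappa(r)\log\frac1r\Big)^{1/48}.
$$
\end{theorem}

This gives an algebraic rate for random momenta, whose laws may vary along the ring in an arbitrary way.

\begin{corollary}\label{cor-random}
Let $q(0)$ be arbitrary, and let $p_1(0),\dots,p_N(0)$ be independent, with densities bounded by $D_0$. Then
$$
\EE\Big[\mathbf 1_{\{H\le H_0N\}}\frac1T\int_{t_0}^{t_0+T}\Delta(t)\,dt\Big]\le C(H_0,D_0)\,L^{-1/1000}.
$$
\end{corollary}

The time scale $N$ cannot be improved. Take $N$ even and $q(0)=0$, with $p_j(0)=1$ on one half of the ring and $-1$ on the other. Then $a_j(t)\le\|J\|\le3$, so the momentum of each half changes at a rate at most $9$, and $\Delta(t)\ge\frac12-9|t|/N$. The same solution shows that exceptional times must be allowed: it is nearly uniform at most negative times, and refocuses at $t=0$.

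The function $\Delta$ controls the momentum profile directly. By truncation at $|\lambda|=M$, the average $N^{-1}\sum_{i<n\le j}$ of $(J^k)_{nn}-\int\lambda^kd\nu$ is bounded by $kM^{k-1}\Delta+2M^{-1}\int|\lambda|^{k+1}d\nu$. Hence, if the initial momenta and spacings are bounded, the profiles of the energy and of all higher conserved densities become flat as well. We do not claim thermalization, since $\nu$ is conserved, and the rates above are not meant to be sharp.

The proof treats each spectral band of $J$ as an elementary wave, freely transported around the ring with its own velocity. We first show that these velocities are always spread out. The solution is a nonlinear function of the phases of the waves, given by a theta function, which we view as the partition function of a system of electric charges on the bands. Transporting each charge separately preserves the interactions between neighboring bands, but at most times it removes the long range energy of the spatial fluctuations. The mean free energy therefore drops by this amount. Since it is bounded, the long range energy is small on average.

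The use of logarithmic energies for integrable systems with many phases goes back to Lax and Levermore \cite{LL}, Venakides \cite{Venakides}, and Deift and McLaughlin \cite{DM}; see also El \cite{El}. Here no continuum limit is taken, and all estimates hold at fixed $N$.

\section{Spectral theory}

We use the standard theory of periodic Jacobi operators, see \cite[Chapters 7--9]{Teschl}. Until Section \ref{sec-end}, we assume that $N$ is large and that all spectral gaps are open.

\subsection{Bands and charges}

The spectrum $\Sigma$ of $J$ consists of $N$ bands $I_1<\dots<I_N$, separated by gaps $G_1,\dots,G_{N-1}$. We write $G_0$ for the union of the two unbounded components of $\RR\setminus\Sigma$. Each band has mass $\nu(I_k)=1/N$. Since $a_1\cdots a_N=1$, the Thouless formula shows that
$$
g(\lambda)=\int\log|\lambda-y|\,d\nu(y)
$$
is nonnegative and vanishes on $\Sigma$. By \eqref{energy},
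\begin{equation}\label{moment}
\int\lambda^2d\nu=\frac{2H}{N}\le C,\qquad \Sigma\subset[-C\sqrt N,C\sqrt N].
\end{equation}
Let $K(x)=\log(1/|x|)$. For $\lambda\in\Sigma$, the identity $g(\lambda)=0$ gives
\begin{equation}\label{absK}
\int|K(\lambda-y)|\,d\nu(y)=2\int\log_+|\lambda-y|\,d\nu(y)\le C\log(e+|\lambda|).
\end{equation}
Consequently,
\begin{equation}\label{kappa}
\int_0^1\kappa(r)\frac{dr}{r}\le C,\qquad \frac rC\le\kappa(r)\le\frac{C}{\log(1/r)}\quad(0<r<1).
\end{equation}
The lower bound holds because half of the mass of $\nu$ lies in $[-C,C]$. We also introduce the weights
\begin{equation}\label{weights}
w_k=N\int_{I_k}\log(e+|\lambda|)\,d\nu,\qquad 1\le w_k\le C\log N,\qquad \sum_kw_k^2\le CN .
\end{equation}

Write $\cI(m,m')=\iint K(\lambda-y)\,dm(\lambda)\,dm'(y)$ and $\cI(m)=\cI(m,m)$. For $0<\rho<1$, we split $K=K_0+K_1$ into a short range and a long range part,
$$
K_0(x)=\tfrac12\log(1+\rho^2/x^2),\qquad K_1(x)=-\tfrac12\log(\rho^2+x^2),
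$$
and accordingly $\cI=\cI_0+\cI_1$. We have $0\le K_0\le|K|+1$ and $|x|K_0(x)\le\rho$. If $m$ is {\em neutral}, that is, of total mass zero, then
\begin{equation}\label{Fourier}
\cI_1(m)=\int_0^\infty e^{-\rho\xi}\,|\widehat m(\xi)|^2\,\frac{d\xi}{\xi}\ge0 .
\end{equation}
The same formula with $\rho=0$ shows that $\cI$ is positive definite on neutral measures.

Let $R$ be the monic polynomial of degree $2N$ that vanishes at the band edges. Let $\sqrt R\sim\lambda^N$ be its square root in $\CC\setminus\Sigma$, which has the sign $(-1)^{N-k}$ on $G_k$ for $k\ge1$. If $S$ is a real polynomial of degree less than $N$, then
\begin{equation}\label{Stieltjes}
\frac{S(\lambda)}{\sqrt{R(\lambda)}}=\int\frac{dm(y)}{\lambda-y},\qquad dm=\frac{(-1)^{N-k}S(y)}{\pi|R(y)|^{1/2}}\,dy\quad\text{on }I_k ,
\end{equation}
where $m$ is supported on $\Sigma$. The total mass of $m$ is the coefficient of $\lambda^{N-1}$ in $S$. Its potential $K*m$ is constant on each band, and has derivative $-S/\sqrt R$ on the gaps. The measure $\nu_j$ is of this form, with $S=\prod_l(\lambda-\mu_l)$, where $\mu_l\in\overline{G_l}$ are the Dirichlet eigenvalues at the site $j$. So is $\nu$, with a monic polynomial $P$ of degree $N-1$ such that $\int_{G_k}P/\sqrt R=0$ for $k\ge1$.

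A measure of the form \eqref{Stieltjes} with no charge on any band has zero energy, and so vanishes. Hence for each $\sigma\in\RR^N$ there is exactly one such measure $m_\sigma$ with $m_\sigma(I_k)=\sigma_k$. We set
$$
\cE(\sigma,\sigma')=\cI(m_\sigma,m_{\sigma'}),\qquad \cE(\sigma)=\cE(\sigma,\sigma).
$$
If $m$ is supported on $\Sigma$ and has the charges $\sigma_k$, then $\cI(m-m_\sigma,m_\sigma)=0$, and so $\cE(\sigma)\le\cI(m)$. Taking $m=N\sigma_k\nu$ on $I_k$, we get the first of the two relations
\begin{equation}\label{Ebound}
\cE(\sigma)\le CN\sum_kw_k\sigma_k^2,\qquad \cE(\sigma,\mathbf 1)=0,
\end{equation}
by \eqref{absK} and Schur's test. The second, in which $\mathbf 1=(1,\dots,1)$, follows from $m_{\mathbf 1}=N\nu$.

\subsection{Conductances}

A neutral vector of charges can be written as $\sigma=Dh$, where $\sigma_k=h_k-h_{k-1}$, $h\in\RR^{N-1}$ and $h_0=h_N=0$. Define the positive definite matrix $A$, and the numbers $c_{kl}=c_{lk}$, by
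\begin{equation}\label{network}
\cE(Dh)=h\cdot Ah=\sum_{0\le k<l\le N-1}c_{kl}(h_k-h_l)^2 .
\end{equation}
Thus $c_{kl}=-A_{kl}$ for distinct $k,l\ge1$, and $c_{0l}=\sum_kA_{kl}$. If $S$ is the polynomial associated with $m_{Dh}$, then $(Ah)_k$ is the potential on $I_k$ minus the potential on $I_{k+1}$, that is,
\begin{equation}\label{gapperiod}
(Ah)_k=\int_{G_k}S/\sqrt R\,d\lambda .
\end{equation}
We call a pair $(k,l)$ {\em close} if $1\le k<l\le N-1$ and $\dist(G_k,G_l)<N^{-4}$.

\begin{lemma}\label{lem-c}
We have $c_{kl}\ge0$, and $\sum_{k\ne l}c_{kl}\le CN(w_l+w_{l+1})$ for each $l\ge1$. Moreover,
\begin{equation}\label{csum}
\sum_{(k,l)\ \mathrm{close}}(l-k)\,c_{kl}\le CN^2,\qquad \sum_{(k,l)\ \mathrm{not\ close}}c_{kl}\le CN^{3/2}\log N .
\end{equation}
\end{lemma}

\begin{proof}
Fix $l\ge1$, and let $e_1,\dots,e_N$ be the standard basis. Let $m=m_{e_l-e_{l+1}}$, with polynomial $S$ and potential $U$. Then $c_{kl}=\int_{G_k}U'$ for all $k\neq l$, including $k=0$. The polynomial $S$ has degree at most $N-2$, and it changes sign in each of the $N-2$ uncharged bands. It therefore has no other zero. Comparing signs in \eqref{Stieltjes}, we find that $U'=-S/\sqrt R$ is positive on every gap other than $G_l$. Hence $c_{kl}\ge0$. The sum over $k$ equals $A_{ll}=\cE(e_l-e_{l+1})$, which is bounded by \eqref{Ebound}.

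Next, apply \eqref{network} and \eqref{Ebound} to the real and imaginary parts of $h_k=N(e^{2\pi ik/N}-1)$. This gives
$$
\sum_{k<l}c_{kl}\min(l-k,N-l+k)^2\le CN^2 .
$$
For a close pair, the bands $I_{k+1},\dots,I_l$ lie in an interval of length $N^{-4}$, so $l-k\le N/2$ by \eqref{kappa}. The first bound in \eqref{csum} follows.

For the second, let $\psi=\min(1,N^4\dist(\cdot,G_l))$. The measure $\psi'd\lambda$ is neutral, and $\cI(\psi'd\lambda)\le C\log N$ because $|G_l|\le C\sqrt N$. Since $\psi U'\ge0$, the Cauchy--Schwarz inequality gives
$$
\sum_{k:\ \dist(G_k,G_l)\ge N^{-4}}c_{kl}\le\int\psi U'=-\cI(\psi'd\lambda,m)\le C(A_{ll}\log N)^{1/2}\le CN^{1/2}\log N .
$$
It remains to sum over $l$ and to add $\sum_lc_{0l}=\cE(e_1-e_N)\le CN\log N$.
\end{proof}

\subsection{Velocities}

Let $Q$ be the monic polynomial of degree $N$ such that $Q/\sqrt R=1+O(\lambda^{-2})$ at infinity and $\int_{G_k}Q/\sqrt R=0$ for $k\ge1$. We define
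$$
v=Q/P\quad\text{on }\Sigma,\qquad v_k=N\int_{I_k}v\,d\nu .
$$
Then $Q/\sqrt R-1$ is the Stieltjes transform of $v\nu$, and $\int v\,d\nu=0$. The counting of zeros that starts the next proof is classical, see for instance \cite[Section 4]{KT}.

\begin{lemma}\label{lem-v}
The function $v$ is increasing on $\Sigma$, and for each $\mu\in\Sigma$,
\begin{equation}\label{numu}
d\nu^\mu(y)=\frac{v(y)-v(\mu)}{y-\mu}\,d\nu(y)\quad\text{is a probability measure.}
\end{equation}
We have $|v(\mu)|\le C(1+|\mu|)$. If $M\ge1$ and $\mu<\mu'$ belong to $\Sigma\cap[-M,M]$, then
\begin{equation}\label{spread}
v(\mu')-v(\mu)\ge\frac{(\mu'-\mu)^3}{CM^3}.
\end{equation}
\end{lemma}

\begin{proof}
The gap integrals vanish, so $P$ has a zero $\lambda_k$ and $Q-v(\mu)P$ has a zero $\xi_k$ in each $G_k$, $k\ge1$. The remaining zero of $Q-v(\mu)P$ is $\mu$. Hence
$$
\frac{v(y)-v(\mu)}{y-\mu}=\prod_{k=1}^{N-1}\frac{y-\xi_k}{y-\lambda_k}>0\qquad(y\in\Sigma).
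$$
Thus $v$ is increasing, and $\nu^\mu$ is the measure \eqref{Stieltjes} for the monic polynomial $\prod_k(\lambda-\xi_k)$. This proves \eqref{numu}.

Given $\mu,\mu'\in\Sigma$, Markov's inequality provides a point $y\in\Sigma$ with $|y|\le C$ at which the densities of $\nu^\mu$ and $\nu^{\mu'}$ are both at most $4$. Hence $|v(\mu)-v(\mu')|\le4|\mu|+4|\mu'|+C$. Integrating against $d\nu(\mu')$, we obtain $|v(\mu)|\le C(1+|\mu|)$.

We turn to \eqref{spread}, and set $\ell=\mu'-\mu$ and $\delta=v(\mu')-v(\mu)$. Let $f$ be the primitive of $\Re(Q/\sqrt R)(\lambda+i0)$ that vanishes on $\Sigma$, and let $f_\mu=f-v(\mu)g$. Then
$$
f_\mu'(\lambda)=(\lambda-\mu)\,\Re F_\mu(\lambda+i0),\qquad F_\mu(\lambda)=\int\frac{d\nu^\mu(y)}{\lambda-y}.
$$
On a bounded gap, $F_\mu$ is decreasing and $f_\mu$ vanishes at both ends. Therefore $f_\mu\ge0$ on the bounded gaps to the right of $\mu$, and $f_\mu\le0$ on those to the left. The same holds with $\mu'$ in place of $\mu$. Since $f_\mu=f_{\mu'}+\delta g$, we deduce that
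$$
0\le f_\mu\le\delta g\le C\delta M\qquad\text{on }[\mu,\mu'].
$$
Let $b\ge0$ be a smooth bump of integral one, obtained by rescaling a fixed bump to the middle third $B$ of $[\mu,\mu']$. Let $W(y)=\mathrm{p.v.}\int b'(\lambda)(\lambda-y)^{-1}d\lambda$. Then
$$
\int W\,d\nu^\mu=\int b'\,\Re F_\mu\,d\lambda=-\int f_\mu\Big(\frac{b'}{\lambda-\mu}\Big)'d\lambda\le C\delta M\ell^{-3}.
$$
Outside $B$, we have $W(y)=\int b(\lambda)(\lambda-y)^{-2}d\lambda\ge(\ell+|y-\mu|)^{-2}$. On $B$, we have $|W|\le C\ell^{-2}$, while $\nu^\mu(B)\le3\delta/\ell$. Hence
$$
\int\frac{d\nu^\mu(y)}{(\ell+|y-\mu|)^2}\le C\delta M\ell^{-3}.
$$
Finally, $\int|y-\mu|\,d\nu^\mu=\int|v-v(\mu)|\,d\nu\le CM$. By Jensen's inequality, the left side above is at least $1/(CM^2)$, and \eqref{spread} follows.
\end{proof}

From now on we fix $r\in[N^{-1/20},1/e]$, and set
\begin{equation}\label{param}
\tau=r^{-7},\qquad\rho=r^8,\qquad\eta=\kappa(r)\log\frac1r .
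\end{equation}
By \eqref{kappa}, we have $r\le C\kappa(r)\le C\eta$ and $\eta\le C$. Note also that $\tau\le N$ and $\tau N^{-1/2}\log N\le Cr$. The next lemma says that nearby bands travel together for a time $\tau$, while most pairs of bands separate.

\begin{lemma}\label{lem-pairs}
If $(k,l)$ is close, then $0\le v_i-v_{k+1}\le N^{-2}$ for $k<i\le l$. In addition,
\begin{equation}\label{rigid}
\tau\sum_{k,l}|v_k-v_l|\iint_{I_k\times I_l}K_0(\lambda-y)\,d\nu\,d\nu\le Cr,
\end{equation}
and the numbers $\chi_{kl}=\min\big(1,(\tau|v_k-v_l|)^{-1}\big)$ satisfy
\begin{equation}\label{chi}
\sum_{k,l}\chi_{kl}\le CN^2\kappa(r).
\end{equation}
\end{lemma}

\begin{proof}
For a close pair, $I_{k+1}$ and $I_i$ lie in an interval of length $N^{-4}$. By \eqref{numu},
$$
N^{-2}(v_i-v_{k+1})=\iint_{I_i\times I_{k+1}}(v(\lambda)-v(y))\,d\nu\,d\nu\le N^{-4}.
$$

Let $o_k$ be the oscillation of $v$ on $I_k$. By Lemma \ref{lem-v} and \eqref{moment}, $\sum_ko_k\le C\sqrt N$. On $I_k\times I_l$ we have $|v_k-v_l|\le|v(\lambda)-v(y)|+o_k+o_l$. We use $|x|K_0\le\rho$ and \eqref{numu} for the first term, and \eqref{absK} for the other two. The sum in \eqref{rigid} is then at most
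$$
\rho+\frac CN\sum_ko_kw_k\le\rho+CN^{-1/2}\log N ,
$$
which proves \eqref{rigid}.

At most $CNr^2+2$ bands are not contained in $[-1/r,1/r]$. If $l\ge k+2$ and $\dist(I_k,I_l)<r$, then $I_{k+1}$ and $I_{l-1}$ lie in a common interval of length $r$. So at most $3N+2N^2\kappa(r)$ pairs have $\dist(I_k,I_l)<r$. For all remaining pairs, \eqref{spread} gives $|v_k-v_l|\ge r^6/C$, and thus $\chi_{kl}\le Cr$. This proves \eqref{chi}.
\end{proof}

\section{Equilibration}

\subsection{Setup}

We recall the explicit solution of \eqref{Toda}, which is due to Date and Tanaka \cite{DT}, Dubrovin, Matveev and Novikov \cite{DMN}, and Krichever \cite{Krichever}. On the Riemann surface of $\sqrt R$, take the $k$-th $a$-cycle around $G_k$, and the $k$-th $b$-cycle around $I_1\cup\dots\cup I_k$. The holomorphic differentials with real numerator are the $S\,d\lambda/\sqrt R$ associated with the measures $m_{Dh}$. By \eqref{gapperiod}, their $a$-periods are $2Ah$, and their $b$-periods are $2\pi ih$. The period matrix is therefore $i\pi A^{-1}$. By Poisson summation, the Riemann theta function at a real point $z\in\RR^{N-1}$ is
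\begin{equation}\label{theta}
\theta(z)=\sum_{n\in\ZZ^{N-1}}e^{-\pi^2n\cdot A^{-1}n+2\pi in\cdot z}=\Big(\frac{\det A}{\pi^{N-1}}\Big)^{1/2}\sum_{h\in z+\ZZ^{N-1}}e^{-\cE(Dh)} .
\end{equation}
The normalized differentials of the third and second kind are $P\,d\lambda/\sqrt R$ and $Q\,d\lambda/\sqrt R$. Their $k$-th $b$-periods are $2\pi ik/N$ and $2\pi i(v_1+\dots+v_k)/N$. In our notation, the classical formulas read as follows.

\begin{proposition}\label{prop-theta}
There is $z^\circ\in\RR^{N-1}$ such that, with
\begin{equation}\label{phase}
z_k(j,t)=z_k^\circ+\frac1N\sum_{i=1}^k\Big(j-\frac{v_it}{2}\Big),
\end{equation}
we have
\begin{equation}\label{aj}
a_j(t)^2=\frac{\theta(z(j+1,t))\,\theta(z(j-1,t))}{\theta(z(j,t))^2}.
\end{equation}
Moreover, the holomorphic differential associated with $\nu_j(t)-\nu$ has the $a$-periods
\begin{equation}\label{Fay}
\nabla\log\theta(z(j,t))-\nabla\log\theta(z(j-1,t)).
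\end{equation}
\end{proposition}

For \eqref{phase} and \eqref{aj}, see \cite[Sections 9.2 and 13.2]{Teschl} or \cite[Section 2]{KT}, where the Lax operator is $J/2$ and time is reversed. The constant factor that appears there in \eqref{aj} equals one here, because $a_1\cdots a_N=1$.

Formula \eqref{Fay} is a case of \cite[Proposition 2.10]{Fay}, and we recall why it holds. Consider $\theta(z(j,t))/\theta(z(j-1,t))$ as a function of one point of the Dirichlet divisor. By Riemann's vanishing theorem, it has one zero and one pole, at the two points at infinity, and its logarithmic derivative is the normalized differential of the third kind. By the chain rule, the sum of $P\,d\lambda/\sqrt R$ and of the holomorphic differential with $a$-periods \eqref{Fay} then vanishes at every point of the divisor. Its numerator is monic of degree $N-1$, so it equals $\prod_l(\lambda-\mu_l)$. The signs of $t$ in \eqref{phase} and of \eqref{Fay} play no role below.

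\subsection{The free energy}

In view of \eqref{theta}, let $\langle\cdot\rangle$ denote the average over $h\in z+\ZZ^{N-1}$ with weights proportional to $e^{-\cE(Dh)}$. We define the free energy and the mean charges by
$$
\Psi(z)=\log\frac{\theta(0)}{\theta(z)}\ge0,\qquad\sigma(z)=D\langle h\rangle .
$$
Both are $\ZZ^{N-1}$-periodic. Since $\nabla\log\theta=-2A\langle h\rangle$, Proposition \ref{prop-theta} gives, at each time,
\begin{align}
\nu_j-\nu&=m_{\sigma(z(j-1))}-m_{\sigma(z(j))},\label{height}\\
q_j&=\Psi(z(j))-\Psi(z(j-1))+\text{a constant independent of }j.\label{qj}
\end{align}

We shall need test configurations that do not lie exactly in $z+\ZZ^{N-1}$. Let $\beta$ be the $1$-periodic function equal to $y(1-y)$ on $[0,1]$. It is even and $1$-Lipschitz. For {\em any} $h\in\RR^{N-1}$, and with $z_0=0$, set
$$
\cF(z,h)=\cE(Dh)+\sum_{k<l}c_{kl}\,\beta(z_l-z_k-h_l+h_k).
$$
The next lemma combines two known devices: the threshold rounding behind Lov\'asz's extension \cite{Lovasz}, and Banaszczyk's inequalities for Gaussian sums over lattices \cite{Banaszczyk} (see also \cite{SD}).

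\begin{lemma}\label{lem-F}
For all $z,h\in\RR^{N-1}$, we have
\begin{equation}\label{variational}
\Psi(z)\le\cF(z,h),\qquad\cF(z,\langle h\rangle)\le\Psi(z)+CN\log N,
\end{equation}
where $\langle h\rangle$ is the mean at $z$. Moreover, $\Psi(z)\le CN^2$ and $|\cE(\sigma(z),e_k)|\le CNw_k$.
\end{lemma}

\begin{proof}
Suppose first that $h\in z+\ZZ^{N-1}$. Pairing the terms $h+n$ and $h-n$ in \eqref{theta}, we get $\theta(z)\ge e^{-\cE(Dh)}\theta(0)$, that is, $\Psi(z)\le\cE(Dh)$. For a general $h$, let $\xi$ be uniform in $[0,1)$ and put
$$
h^\xi_k=z_k-\lfloor z_k-h_k+\xi\rfloor .
$$
Then $h^\xi\in z+\ZZ^{N-1}$ has mean $h$. Each $h^\xi_l-h^\xi_k$ takes at most two values, at distance one, so its variance is $\beta(z_l-z_k-h_l+h_k)$. By \eqref{network}, the mean of $\cE(Dh^\xi)$ is $\cF(z,h)$. This proves the first inequality. Taking $h=0$ and using Lemma \ref{lem-c}, we get $\Psi\le CN^2$.

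An integer valued random variable with mean $y$ has variance at least $\beta(y)$. Since $c_{kl}\ge0$, it follows that $\cF(z,\langle h\rangle)\le\langle\cE\rangle$. Let $Z_\alpha(z)=\sum_{h\in z+\ZZ^{N-1}}e^{-\alpha\cE(Dh)}$. For $0<\alpha<1$, Poisson summation gives $Z_\alpha(z)\le\alpha^{-(N-1)/2}Z_1(0)$. By Jensen's inequality,
$$
(1-\alpha)\langle\cE\rangle\le\log\frac{Z_\alpha(z)}{Z_1(z)}\le\Psi(z)+\frac N2\log\frac1\alpha .
$$
The choice $\alpha=1/N$ gives the second inequality.

Finally, let $n\in\ZZ^N$ be neutral. Shifting the sum in \eqref{theta} shows that $\langle e^{\mp2\cE(Dh,n)-\cE(n)}\rangle=1$. Hence $2|\cE(\sigma(z),n)|\le\cE(n)$, again by Jensen's inequality. We take $n=e_k-e_l$, average over $l$, and use \eqref{Ebound}.
\end{proof}

\subsection{The main estimate}

We pass to macroscopic variables. For $s\in\TT=\RR/\ZZ$, we write $z(s,t)$, $\Psi(s,t)$ and $\sigma(s,t)$ for the values at the site $j=\lceil Ns\rceil$ and at the original time $2Nt$. Thus, modulo integers,
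\begin{equation}\label{phase2}
z_l(s,t)-z_k(s,t)=z^\circ_l-z^\circ_k+\sum_{i=k+1}^l\Big(\frac{\lceil Ns\rceil}{N}-v_it\Big).
\end{equation}
Let
$$
\bs(t)=\int_\TT\sigma(s,t)\,ds,\qquad\ts=\sigma-\bs,\qquad\tm=m_{\ts}.
$$
The measures $\nu_j$ are positive and add up to $N\nu$. Hence \eqref{height} gives the following inequalities between measures in the spectral variable:
\begin{equation}\label{dom}
|\tm(s,t)|\le N\nu,\qquad\int_\TT|\tm(s+y,t)-\tm(s,t)|\,ds\le2N|y|\,\nu .
\end{equation}
In particular, $|\ts_k|\le1$ and $\int_\TT|\sigma_k(s+y,t)-\sigma_k(s,t)|\,ds\le2|y|$. We shall need no such bound on $\bs$. The two quantities to be controlled are
$$
Y(t)=\int_\TT\cI_1(\tm(s,t))\,ds,\qquad\Theta(t)=\int_\TT\Big|\Psi(s,t)-\int_\TT\Psi(s',t)\,ds'\Big|\,ds .
$$

\begin{proposition}\label{prop-main}
Let $\Av$ denote the average in $t$ over an interval of length at least $r^{-8}$. Then
$$
\Av(Y+\Theta)\le CN^2\eta^{1/4}.
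$$
\end{proposition}

The proposition follows from a comparison between the free energy at a time $t$ and at later times. In Sections 3.3 and 3.4, $\EE$ denotes the average over $s\in\TT$ and $u\in[0,\tau]$.

\begin{lemma}\label{lem-compare}
There is a function $\Lambda(t)$ such that, for every $t$,
\begin{align}
\Lambda(t)+Y(t)&\le\int_\TT\Psi(s,t)\,ds+CN\log N,\label{lower}\\
\EE\big(\Psi(s,t+u)-\Lambda(t)\big)_+&\le CN^2\eta^{1/4}.\label{upper}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-main} using Lemma \ref{lem-compare}]
The functions $\Psi$ and $\Theta$ are bounded by $CN^2$. A shift of time by $u\le\tau$ therefore changes their averages by at most $CN^2r$. Let $X=\Psi(s,t+u)-\Lambda(t)$. By \eqref{lower},
$$
\Av\EE X\ge\Av Y-CN^2r .
$$
Writing $X=X_+-X_-$ and using \eqref{upper}, we find
$$
\Av Y+\Av\EE X_-\le CN^2\eta^{1/4}.
$$
Both terms are nonnegative, the first by \eqref{Fourier}. This bounds $\Av Y$, and also $\Av\EE|X|$. Since $\Lambda(t)$ does not depend on $s$, we have $\Theta(t+u)\le2\int_\TT|X|\,ds$. The bound on $\Av\Theta$ follows.
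\end{proof}

\subsection{Estimates on the transported charges}

In this section we prove Lemma \ref{lem-compare}. We fix $t$ and drop it from the notation. Let $\tm_k$ be the restriction of $\tm$ to $I_k$, and let
$$
V_k=\cE(\bs,e_k),\qquad \beta_{kl}(s)=\beta\Big(z_l(s)-z_k(s)-\sum_{i=k+1}^l\sigma_i(s)\Big).
$$
We attach to the $k$-th band the energy
$$
\varphi_k(s)=2V_k\ts_k(s)+\cI_0(\tm_k(s),\tm(s))+\sum_{l:\ (k-1,l)\ \mathrm{close}}c_{k-1,l}\,\beta_{k-1,l}(s).
$$
By Lemma \ref{lem-F}, \eqref{dom}, \eqref{absK} and Lemma \ref{lem-c}, we have
\begin{equation}\label{phibound}
|\varphi_k|\le CN(w_{k-1}+w_k),
\end{equation}
with $w_0=0$. Let $\overline\varphi_k$ be the mean of $\varphi_k$ over $\TT$, and define
$$
\Lambda(t)=\cE(\bs)+\sum_k\overline\varphi_k .
$$
We expand $\cE(\bs+\ts)$ and drop the pairs that are not close. This gives
$$
\cF(z(s),\langle h\rangle)\ge\cE(\bs)+\sum_k\varphi_k(s)+\cI_1(\tm(s)).
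$$
Integrating in $s$ and using \eqref{variational}, we obtain \eqref{lower}.

To prove \eqref{upper}, we let each charge travel freely for the time $u$. Set
$$
m'=\sum_k\tm_k(s-v_ku),\qquad\gamma=m'(\RR),\qquad\sigma'_k=\sigma_k(s-v_ku)-\frac\gamma N .
$$
Then $|m'|\le N\nu$. The vector $\sigma'$ is neutral, so $\sigma'=Dh'$ for some $h'$. By \eqref{variational},
\begin{equation}\label{test}
\Psi(s,t+u)\le\cF(z(s,t+u),h').
\end{equation}
We estimate the right side in three steps.

\medskip\noindent
{\bf Step 1: decorrelation.} Let $\phi$ and $\psi$ be functions on $\TT$ of mean zero, bounded by one. Their correlation $y\mapsto\int\phi(s)\psi(s+y)\,ds$ is periodic, of mean zero, and bounded by one. Therefore
\begin{equation}\label{decor}
\big|\EE\,\phi(s-v_ku)\,\psi(s-v_lu)\big|\le\chi_{kl}.
\end{equation}
We apply this three times, together with \eqref{chi} and $\chi_{kl}^2\le\chi_{kl}$. First, $\gamma=\sum_k\ts_k(s-v_ku)$, and so
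\begin{equation}\label{gamma}
\EE|\gamma|\le CN\kappa(r)^{1/2}.
\end{equation}
Second, by \eqref{phibound}, \eqref{weights} and the Cauchy--Schwarz inequality,
\begin{equation}\label{phidecor}
\EE\Big|\sum_k(\varphi_k-\overline\varphi_k)(s-v_ku)\Big|^2\le CN^2\Big(\sum_kw_k^2\Big)\Big(\sum_{k,l}\chi_{kl}^2\Big)^{1/2}\le CN^4\kappa(r)^{1/2}.
\end{equation}
Third, $\tm(s)=N\zeta(s,\lambda)\,d\nu(\lambda)$, where $|\zeta|\le1$ and $\zeta(\cdot,\lambda)$ has mean zero. Since $|K_1(x)|\le\log(1/\rho)+\log(1+|x|)$, we get
$$
\EE\,\cI_1(m')\le C\sum_{k,l}\chi_{kl}\Big(\log\frac1r+w_k+w_l\Big)\le CN^2\big(\eta+\kappa(r)^{1/2}\big).
$$
To bound the absolute value, note that $\cI_1(m'-\gamma\nu)\ge0$ by \eqref{Fourier}. On $\Sigma$ we have $|K_1*\nu|=K_0*\nu\le C\log(e+|\lambda|)$, and $|\gamma|\le N$. Hence $\cI_1(m')\ge-CN|\gamma|$. With \eqref{gamma}, this gives
\begin{equation}\label{far}
\EE|\cI_1(m')|\le CN^2\eta^{1/2}.
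\end{equation}

\medskip\noindent
{\bf Step 2: the quadratic part.} By \eqref{Ebound}, the correction $\gamma/N$ does not change $\cE$. The measure $m'$ has the charges $\ts_k(s-v_ku)$, so its energy is at least the value of $\cE$ at these charges. Thus
$$
\cE(\sigma')\le\cE(\bs)+2\sum_kV_k\ts_k(s-v_ku)+\cI_0(m')+\cI_1(m').
$$
In the term $\cI_0(\tm_k(s-v_ku),\tm_l(s-v_lu))$, we replace $v_l$ by $v_k$. This gives
$$
\cI_0(m')=\sum_k\cI_0\big(\tm_k(s-v_ku),\tm(s-v_ku)\big)+\mathcal R_1 .
$$
By \eqref{dom} and \eqref{rigid},
\begin{equation}\label{R1}
\EE|\mathcal R_1|\le2N^2\tau\sum_{k,l}|v_k-v_l|\iint_{I_k\times I_l}K_0\,d\nu\,d\nu\le CN^2r .
\end{equation}

\medskip\noindent
{\bf Step 3: the periodic part.} By \eqref{csum}, the pairs that are not close contribute at most $CN^{3/2}\log N$ to the sum in $\cF$. Let $(k,l)$ be close, and put $s'=s-v_{k+1}u$. We compare the argument of $\beta$ in $\cF(z(s,t+u),h')$ with the argument in $\beta_{kl}(s')$. By \eqref{phase2}, modulo integers they differ by at most
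$$
\sum_{i=k+1}^l\Big(\frac1N+u|v_i-v_{k+1}|+|\sigma_i(s-v_iu)-\sigma_i(s')|+\frac{|\gamma|}{N}\Big).
$$
Lemma \ref{lem-pairs} gives $u|v_i-v_{k+1}|\le1/N$. By \eqref{dom}, the mean of the above sum is then at most $(l-k)(4+\EE|\gamma|)/N$. Since $\beta$ is $1$-Lipschitz, the sum in $\cF(z(s,t+u),h')$ equals
$$
\sum_{(k,l)\ \mathrm{close}}c_{kl}\,\beta_{kl}(s-v_{k+1}u)+\mathcal R_2,
$$
where, by \eqref{csum} and \eqref{gamma},
\begin{equation}\label{R2}
\EE|\mathcal R_2|\le CN^{3/2}\log N+CN(1+\EE|\gamma|)\le CN^2\eta^{1/2}.
\end{equation}

\medskip
We insert Steps 2 and 3 in \eqref{test} and recall the definition of $\varphi_k$. The result is
$$
\Psi(s,t+u)-\Lambda(t)\le\sum_k(\varphi_k-\overline\varphi_k)(s-v_ku)+\cI_1(m')+\mathcal R_1+\mathcal R_2 .
$$
Now \eqref{upper} follows from \eqref{phidecor}, \eqref{far}, \eqref{R1} and \eqref{R2}. This completes the proof of Lemma \ref{lem-compare}, and of Proposition \ref{prop-main}. \qed

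\subsection{Estimates on the profiles}\label{sec-end}

It remains to bound $\Delta$ in terms of $Y$ and $\Theta$. We work at a fixed time, and write $\tm(j)$ and $\Psi(j)$ for the values at the site $j$. For $j\le j'\le j+N$, the energy bound and the Cauchy--Schwarz inequality give
\begin{equation}\label{Holder}
\begin{aligned}
\Big\|\sum_{j<i\le j'}(\nu_i-\nu)\Big\|_*&\le\sum_{j<i\le j'}\int|\lambda|\,d(\nu_i+\nu)\le C\sqrt{(j'-j)N},\\
q_j-q_{j'}&\le2\sum_{j\le i<j'}a_i\le C\sqrt{(j'-j)N}.
\end{aligned}
\end{equation}
In particular, $\Delta\le C$ at all times.

\begin{lemma}\label{lem-Delta}
Let $1\le M\le1/\rho$, and let $\delta=n/N$ with an integer $1\le n\le N/2$. Then
$$
\Delta\le C\Big(\delta^{1/2}+\frac1{\delta M}+\frac{MY^{1/2}}{\delta N}+\frac{\Theta}{\delta^2N^2}\Big).
$$
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz, with $f(0)=0$. Multiply $f$ by a smooth cutoff at the scale $M$, and convolve with a kernel of integral one whose Fourier transform is a smooth bump on $[-M,M]$. The resulting function $f_M$ satisfies
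$$
|f-f_M|\le\frac CM+|\lambda|\mathbf 1_{|\lambda|>M},\qquad\int|\xi|\,|\widehat{f_M}|^2d\xi\le C\|f_M\|_{L^2}\|f_M'\|_{L^2}\le CM^2 .
$$
By \eqref{dom}, \eqref{moment} and \eqref{Fourier},
$$
\|\tm(j)\|_*\le C\big(N/M+M\,\cI_1(\tm(j))^{1/2}\big).
$$
By \eqref{height}, the sum in the first line of \eqref{Holder} equals $\tm(j)-\tm(j')$. Averaging over $n$ consecutive sites $j'$, we obtain
$$
\max_j\|\tm(j)\|_*\le C\sqrt{nN}+\frac1n\sum_{j=1}^N\|\tm(j)\|_*\le CN\delta^{1/2}+\frac C\delta\Big(\frac NM+MY^{1/2}\Big).
$$
This bounds the second term in $\Delta$.

For the first term, let $y_j=\Psi(j)-\Psi(j-1)$, which differs from $q_j$ by a constant by \eqref{qj}. The second line of \eqref{Holder} gives
$$
y_j\le C\sqrt{nN}+\frac1{n^2}\sum_{i=0}^{n-1}\sum_{i'=1}^ny_{j+i+i'}.
$$
The double sum equals $\sum_{i=0}^{n-1}(\Psi(j+i+n)-\Psi(j+i))$, which is at most $N\Theta$. Using the sites to the left of $j$, we get the same bound for $-y_j$. Hence $|y_j|/N\le C\delta^{1/2}+\Theta/n^2$, as required.
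\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-kappa}]
Assume first that all gaps are open. Since $\Delta\le C$, we may suppose that $\eta$ is small. Then $r\le C\eta$ is small, and $N\ge r^{-20}$ is large. In macroscopic time, the interval has length $T/(2N)\ge r^{-20}/2\ge r^{-8}$, so Proposition \ref{prop-main} applies. We use Lemma \ref{lem-Delta} with $M=\eta^{-1/16}$ and $n=\lceil N\eta^{1/24}\rceil$. Because $\eta\ge r/C$, these choices are admissible and $\delta$ is comparable to $\eta^{1/24}$. We obtain
$$
\Av\Delta\le C\big(\eta^{1/48}+\eta^{1/16-1/24}+\eta^{1/8-1/16-1/24}+\eta^{1/4-1/12}\big)\le C\eta^{1/48}.
$$

In general, a gap is closed only when the discriminant of $R$ vanishes. This discriminant is analytic in $(q,p)$, and it is nonzero when $q=0$ and the $p_j$ are far apart. We can thus approximate the initial data by data with open gaps and energy at most $(H_0+1)N$. For fixed $N$, $t_0$ and $T$, the average of $\Delta$ is continuous in the data, and $\kappa(r)$ is upper semicontinuous. The estimate therefore passes to the limit.
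\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Since $\Delta\le C$, we may assume that $L$ is large. The bounds \eqref{kappa} do not require open gaps, and give
$$
\int_{L^{-1/20}}^{1/e}\Big(\kappa(r)\log\frac1r\Big)\frac{dr}{r\log(1/r)}\le C,\qquad\int_{L^{-1/20}}^{1/e}\frac{dr}{r\log(1/r)}=\log\frac{\log L}{20}.
$$
Hence some $r$ in this range satisfies $\kappa(r)\log(1/r)\le C/\log\log L$, and we apply Theorem \ref{theo-kappa}. The last assertion follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-random}]
Again we may assume that $L$ is large. Here $\EE$ is the expectation over the initial momenta. The measure $\nu$ is the average, over the quasimomentum, of the normalized eigenvalue counting measures of the $N\times N$ Floquet matrices of $J(0)$. For an interval $B$, Wegner's estimate \cite{Wegner} gives $\EE\nu(B)\le D_0|B|$. Changing one $p_j$ is a perturbation of rank one, which changes $\nu(B)$ by at most $1/N$. So the variance of $\nu(B)$ is at most $1/N$, by the Efron--Stein inequality.

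Take $r=L^{-1/20}$, and consider the $O(r^{-2})$ intervals $B_n=[nr,(n+2)r]$ that meet $[-1/r,1/r]$. On the event $H\le H_0N$, we have $\kappa(r)\le\sum_n\nu(B_n)^2+Cr^2$. Therefore
$$
\EE\big[\mathbf 1_{\{H\le H_0N\}}\kappa(r)\big]\le4D_0r+\frac{C}{Nr^2}+Cr^2\le C(1+D_0)\,r .
$$
Theorem \ref{theo-kappa} and Jensen's inequality complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} A. Aggarwal and M. Nicoletti, Hydrodynamic limit of the Toda lattice. {\em arXiv:2611.23805}, 2026.

\bibitem{BVG} M. Baldovin, A. Vulpiani, and G. Gradenigo, Statistical mechanics of an integrable system. {\em J. Stat. Phys.} 183 (2021), 41.

\bibitem{Banaszczyk} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers. {\em Math. Ann.} 296 (1993), 625--635.

\bibitem{DT} E. Date and S. Tanaka, Analogue of inverse scattering theory for the discrete Hill's equation and exact solutions for the periodic Toda lattice. {\em Progr. Theoret. Phys.} 55 (1976), 457--465.

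\bibitem{DBP} S. De Bi\`evre and P. E. Parris, A rigorous demonstration of the validity of Boltzmann's scenario for the spatial homogenization of a freely expanding gas and the equilibration of the Kac ring. {\em J. Stat. Phys.} 168 (2017), 772--793.

\bibitem{DM} P. Deift and K. T.-R. McLaughlin, A continuum limit of the Toda lattice. {\em Mem. Amer. Math. Soc.} 131 (1998), no. 624.

\bibitem{Doyon} B. Doyon, Generalized hydrodynamics of the classical Toda system. {\em J. Math. Phys.} 60 (2019), 073302.

\bibitem{DMN} B. A. Dubrovin, V. B. Matveev, and S. P. Novikov, Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties. {\em Russian Math. Surveys} 31 (1976), no. 1, 59--146.

\bibitem{El} G. A. El, The thermodynamic limit of the Whitham equations. {\em Phys. Lett. A} 311 (2003), 374--383.

\bibitem{Fay} J. D. Fay, {\em Theta functions on Riemann surfaces.} Lecture Notes in Math. 352, Springer, 1973.

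\bibitem{Flaschka} H. Flaschka, The Toda lattice. II. Existence of integrals. {\em Phys. Rev. B} 9 (1974), 1924--1925.

\bibitem{GVG} M. Giachello, C. Vianello, and G. Gradenigo, Thermalization of coarse-grained variables in the Toda lattice: a numerical study. {\em arXiv:2611.09287}, 2026.

\bibitem{HK} T. Hara and T. Koike, Timescale for macroscopic equilibration in isolated quantum systems: a rigorous derivation for free fermions. {\em Phys. Rev. Lett.} 137 (2026), 030406.

\bibitem{KT} S. Kamvissis and G. Teschl, Long-time asymptotics of the periodic Toda lattice under short-range perturbations. {\em J. Math. Phys.} 53 (2012), 073706.

\bibitem{Krichever} I. M. Krichever, Algebraic curves and non-linear difference equations. {\em Russian Math. Surveys} 33 (1978), no. 4, 255--256.

\bibitem{LL} P. D. Lax and C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation. I. {\em Comm. Pure Appl. Math.} 36 (1983), 253--290.

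\bibitem{Lovasz} L. Lov\'asz, Submodular functions and convexity. In {\em Mathematical programming: the state of the art}, Springer, 1983, 235--257.

\bibitem{MV} C. Mouhot and C. Villani, On Landau damping. {\em Acta Math.} 207 (2011), 29--201.

\bibitem{Spohn} H. Spohn, Hydrodynamic equations for the Toda lattice. {\em arXiv:2101.06528}, 2021.

\bibitem{SD} N. Stephens-Davidowitz, Discrete Gaussian sampling reduces to CVP and SVP. {\em arXiv:1506.07490}, 2015.

\bibitem{Tasaki} H. Tasaki, Macroscopic irreversibility in quantum systems: free expansion in a fermionic chain. {\em Phys. Rev. E} 111 (2025), L062103.

\bibitem{Teschl} G. Teschl, {\em Jacobi operators and completely integrable nonlinear lattices.} Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

\bibitem{Toda} M. Toda, Vibration of a chain with nonlinear interaction. {\em J. Phys. Soc. Japan} 22 (1967), 431--436.

\bibitem{Venakides} S. Venakides, The zero dispersion limit of the Korteweg--de Vries equation with periodic initial data. {\em Trans. Amer. Math. Soc.} 301 (1987), 189--226.

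\bibitem{Wegner} F. Wegner, Bounds on the density of states in disordered systems. {\em Z. Phys. B} 44 (1981), 9--15.

\end{thebibliography}
\end{document}
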